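\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\pv}{{\rm p.v.}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\wt}[1]{{\widetilde{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mlemma}[theorem]{Main Lemma}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}

\numberwithin{equation}{section}

\begin{document}

\title[Principal values and rectifiability]{A short proof that principal values of Riesz transforms imply rectifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $E\subset\R^d$ have finite $n$-dimensional Hausdorff measure. Tolsa showed that $E$ is $n$-rectifiable exactly when the $n$-dimensional Riesz transform of $\HH^n_{|E}$ has principal values almost everywhere on $E$. We give a short proof of this theorem and of its version for general measures, in every codimension and with no lower density assumption. A single dyadic stopping time replaces the measure by disjoint flat pieces of comparable slope. The only singular integral estimates needed are the classical ones on Lipschitz graphs.
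\end{abstract}

\maketitle

\section{Introduction}

Fix integers $0<n<d$ and let $K(x)=x/|x|^{n+1}$ for $x\in\R^d\setminus\{0\}$. The truncated $n$-dimensional Riesz transforms of a finite Borel measure $\mu$ on $\R^d$ are
$$R_r\mu(x)=\int_{|x-y|>r}K(x-y)\,d\mu(y),\qquad r>0.$$
Their limit as $r\to0$, when there is one, is the principal value $\pv R\mu(x)$. A set is $n$-rectifiable if countably many $n$-dimensional $C^1$ submanifolds cover it up to an $\HH^n$-null set. (For $n=d$ every set has this property, which is why we omit that case.)

The purpose of this paper is to give a simpler proof of the following theorem of Tolsa \cite{Tolsa-pv}.

\begin{theorem}\label{teoset}
A set $E\subset\R^d$ with $\HH^n(E)<\infty$ is $n$-rectifiable if and only if $\pv R(\HH^n_{|E})(x)$ exists for $\HH^n$-a.e.\ $x\in E$.
\end{theorem}

The existence of principal values on rectifiable sets is classical (see \cite{MPr} or \cite[Chapter 20]{Mattila-book}), and we quote it, as \cite{Tolsa-pv} does. Our subject is the other implication. For sets of positive lower density it is due to Mattila \cite{Mattila-adv} in the plane and to Mattila and Preiss \cite{MPr} in general. Tolsa removed the density hypothesis, first for $n=1$ by means of curvature \cite{Tolsa-cauchy} and then for all $n$ in \cite{Tolsa-pv}. Jaye and Merch\'an \cite{JM-huov} later adapted his scheme to the Huovinen transform.

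For $n=d-1$ the implication also follows from the deeper theorem of Nazarov, Tolsa and Volberg \cite{NToV}, which assumes only $L^2$ boundedness. The recent preprint \cite{OAI} treats $L^2$ boundedness in the remaining codimensions, but for Ahlfors--David regular measures, whose lower density is positive. For $1<n<d-1$ the only earlier proof of Theorem \ref{teoset} that we know is the one in \cite{Tolsa-pv}.

Write
$$\Theta^{n,*}_\mu(x)=\limsup_{r\to0}\frac{\mu(B(x,r))}{r^n}$$
for the upper density. If $\HH^n(E)<\infty$ and $\mu=\HH^n_{|E}$, it is positive and finite $\HH^n$-a.e.\ on $E$ \cite[Theorem 6.2]{Mattila-book}. So the ``if'' part of Theorem \ref{teoset} is contained in the next result, also from \cite{Tolsa-pv}.

\begin{theorem}\label{teomeas}
For every finite Borel measure $\mu$ on $\R^d$, the set of points $x$ at which $0<\Theta^{n,*}_\mu(x)<\infty$ and $\pv R\mu(x)$ exists is $n$-rectifiable.
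\end{theorem}

Our argument gives a little more at no extra cost: the truncations need not converge.

\begin{theorem}\label{teoosc}
There is $\delta_0>0$, depending only on $d$, such that for every finite Borel measure $\mu$ on $\R^d$ the set of points $x$ at which
$$0<\Theta^{n,*}_\mu(x)<\infty\quad\mbox{and}\quad \limsup_{r,s\to0}|R_r\mu(x)-R_s\mu(x)|\leq\delta_0\,\Theta^{n,*}_\mu(x)$$
is $n$-rectifiable.
\end{theorem}

The proof runs as follows. Suppose that the set in question has a part of positive measure which no Lipschitz graph charges. We start from a ball where the density is almost maximal and $\mu$ is close to a plane. We stop at the maximal dyadic cubes $Q$ of this plane above which the set has vertical oscillation larger than $\alpha\,\ell(Q)$, where $\alpha$ is small. These cubes carry all the mass of the set. Since they are disjoint, the light ones can be thrown away at once. Above each remaining cube, compactness shows that $\mu$ is close to a flat measure with slope comparable to $\alpha$. No flatness or lower density bound is needed at the intermediate scales.

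The flat pieces lie on one Lipschitz graph and almost fill it. Hence the vertical component of their Riesz transform has $L^2$ norm $\gtrsim\alpha$, even after a small set is removed. But the scales below the stopping scale contribute exactly zero to this transform, and at the other scales it is close to that of $\mu$. So it is $O(\alpha^2)$ outside a small set, a contradiction.

The general strategy is Tolsa's. From \cite{Tolsa-pv} we take the choice of a ball of almost maximal density, the use of the vertical component and of its small operator norm, and the removal of exceptional sets by $L^4$ and weak type estimates. Stopping according to slope goes back to David and Semmes \cite{DS} and L\'eger \cite{Leger}. Replacing a measure by simple pieces at a stopping scale is a familiar device, used for instance in \cite{ENV}. Further credits are given in Sections \ref{seclip} and \ref{secflat}.

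The simplification comes from the single stopping condition and the piecewise flat model. With them we need neither the nonhomogeneous $Tb$ theorem, nor L\'eger's construction of a smooth approximating graph, nor the theorem of Dorronsoro \cite{Dorronsoro}, nor the quasiorthogonality estimates of \cite{Tolsa-alpha}. In particular, we neither use nor reprove the two-sided estimate \cite[Theorem 1.3]{Tolsa-pv}. The elementary Lemma \ref{lemlow} takes its place.

Section \ref{secprelim} fixes notation and states the two classical estimates that we use, and Section \ref{seclip} contains the lower bound on Lipschitz graphs. In Section \ref{secmain} we reduce Theorem \ref{teoosc} to a Main Lemma, which is proved in Sections \ref{secflat}--\ref{secend}.

\section{Preliminaries}\label{secprelim}

Constants denoted by $C$, and those implicit in $\lesssim$ and $\approx$, depend only on $d$. Balls are open. We normalize $\HH^n$ to agree with Lebesgue measure on $n$-planes, and $c_n$ is the volume of the unit ball of $\R^n$. The Lebesgue measure of $H\subset\R^n$ is $|H|$, and the mass of a measure $\sigma$ is $\|\sigma\|$.

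We write points of $\R^d=\R^n\times\R^{d-n}$ as $x=(\Pi x,x^\bot)$, and say that $x$ lies \emph{above} $H$ if $\Pi x\in H$. For $A:\R^n\to\R^{d-n}$ we put $\wt A(p)=(p,A(p))$. A Lipschitz graph is a rotated copy of $\wt A(\R^n)$ with $A$ Lipschitz. Throughout, $Q_0=[-\frac12,\frac12)^n$. A cube $Q$ has side length $\ell(Q)$ and center $p_Q$, and $\lambda Q$ is the concentric cube of side length $\lambda\ell(Q)$.

Let $R_*\sigma=\sup_{r>0}|R_r\sigma|$. We also use the regularized transforms
$$\wt R_s\sigma(x)=\int K_s(x-y)\,d\sigma(y),\qquad K_s(x)=\frac{x}{\max(|x|,s)^{n+1}},$$
and their vertical components $\wt R^\bot_s\sigma=(\wt R_s\sigma)^\bot$. The kernel $K_s$ is odd and Lipschitz, it equals $K$ outside $B(0,s)$, and
\begin{equation}\label{eqgrad}
|\nabla K_s(x)|\lesssim\max(|x|,s)^{-n-1}.
\end{equation}
By Fubini's theorem, $\wt R_s\sigma$ is an average of truncations:
\begin{equation}\label{eqavg}
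\wt R_s\sigma(x)=(n+1)\int_0^1R_{\tau s}\sigma(x)\,\tau^n\,d\tau.
\end{equation}

Besides textbook measure theory and the $L^4$ boundedness of the Riesz transforms of $\R^n$, we use two classical results. The first is Calder\'on's commutator estimate.

\begin{theorema}
Let $m$ be odd, let $a_1,\ldots,a_m:\R^n\to\R$ be Lipschitz, and let $f\in L^2(\R^n)$. The functions
$$p\mapsto\int_{|p-q|>r}\frac{\prod_{i=1}^m(a_i(p)-a_i(q))}{|p-q|^{n+m}}\,f(q)\,dq$$
have $L^2$ norm at most $C^m\|f\|_2\prod_i\Lip(a_i)$, and they converge in $L^2$ as $r\to0$.
\end{theorema}

For $n=1$ and $a_1=\cdots=a_m$ see \cite{Calderon} or \cite{David}. The general case follows by polarization, which costs a factor $m^m/m!\leq e^m$, and the method of rotations. The second result is the weak type inequality on Lipschitz graphs; see \cite[Chapter 20]{Mattila-book}.

\begin{theoremb}
Let $\Gamma=\wt A(\R^n)$ with $\Lip(A)\leq1$. For every finite Borel measure $\sigma$ on $\R^d$ and every $t>0$,
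$$\HH^n\{x\in\Gamma:R_*\sigma(x)>t\}\lesssim\|\sigma\|/t.$$
\end{theoremb}

\section{The lower estimate on Lipschitz graphs}\label{seclip}

For a Lipschitz function $A:\R^n\to\R^{d-n}$ and $g\in L^2(\R^n)$, consider the $L^2$ limit
\begin{equation}\label{eqT}
Tg(p)=\lim_{r\to0}\int_{|p-q|>r}\frac{A(p)-A(q)}{|\wt A(p)-\wt A(q)|^{n+1}}\,g(q)\,dq.
\end{equation}
We estimate it from below by expanding the kernel in commutators. This expansion is standard; compare \cite[Section 6]{Tolsa-pv} and the linearization in \cite{CLL}.

\begin{lemma}\label{lemlow}
Suppose that $A$ vanishes outside $Q_0$ and $\Lip(A)\leq\lambda$, where $\lambda$ is small enough, depending only on $d$. Then the limit \eqref{eqT} exists, and for every measurable $H\subset Q_0$,
$$\|\nabla A\|_2\lesssim\|Tg\|_{L^2(H)}+\lambda\bigl(\|g-\chi_{Q_0}\|_2+\lambda^2+|Q_0\setminus H|^{1/4}\bigr)+\lambda^{3/4}\|A\|_\infty^{1/4}.$$
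\end{lemma}

\begin{proof}
Let $T_j$ be the singular integral operator with kernel
$$\frac{|A(p)-A(q)|^{2j}\,(A(p)-A(q))}{|p-q|^{n+2j+1}}.$$
By Theorem A, $T_j$ and its truncations have norm at most $(C\lambda)^{2j+1}$ on $L^2$. The binomial series gives $T=\sum_{j\geq0}\binom{-(n+1)/2}{j}T_j$, with uniform convergence for the truncations. Thus the limit \eqref{eqT} exists, $\|T\|\lesssim\lambda$ and $\|T-T_0\|\lesssim\lambda^3$. Consequently
\begin{equation}\label{eqlin}
\|Tg-T_0\chi_{Q_0}\|_2\lesssim\lambda\|g-\chi_{Q_0}\|_2+\lambda^3.
\end{equation}

Next let
$$\Lambda A(p)=\lim_{r\to0}\int_{|p-q|>r}\frac{A(p)-A(q)}{|p-q|^{n+1}}\,dq.$$
The Fourier multipliers of these truncations increase to a constant multiple of $|\xi|$. Hence the limit exists in $L^2$, and
$$\|\Lambda A\|_2\approx\|\nabla A\|_2,\qquad\|\Lambda A\|_4\lesssim\|\nabla A\|_4\lesssim\lambda.$$
In particular, $\|\Lambda A\|_{L^2(Q_0\setminus H)}\lesssim\lambda|Q_0\setminus H|^{1/4}$ by H\"older's inequality.

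Finally, the value of $\Lambda A-\chi_{Q_0}T_0\chi_{Q_0}$ at $p$ is the integral of $(A(p)-A(q))/|p-q|^{n+1}$ over the points $q$ on the other side of $\partial Q_0$. For these points,
$$|A(p)-A(q)|\leq\|A\|_\infty^{1/4}(\lambda|p-q|)^{3/4}.$$
The integral of $|p-q|^{-n-1/4}$ over them is $\lesssim\dist(p,\partial Q_0)^{-1/4}$ for $p\in2Q_0$, and $\lesssim|p|^{-n-1/4}$ otherwise. Therefore
$$\|\Lambda A-\chi_{Q_0}T_0\chi_{Q_0}\|_2\lesssim\lambda^{3/4}\|A\|_\infty^{1/4}.$$
Now split $\|\Lambda A\|_2$ over $H$, $Q_0\setminus H$ and $\R^n\setminus Q_0$, and use \eqref{eqlin} on $H$.
\end{proof}

\section{The Main Lemma for the proof of Theorem \ref{teoosc}}\label{secmain}

\begin{mlemma}\label{mlem}
There is $\delta\in(0,1)$, depending only on $d$, with the following property. Let $\mu$ be a finite Borel measure on $\R^d$ and let $G\subset F$ be Borel sets such that, for all $0<r,s\leq1/\delta$,
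\begin{itemize}
\item[(a)] $\mu(B(x,r))\leq c_nr^n$ for $x\in F$,
\item[(b)] $|R_r\mu(x)-R_s\mu(x)|\leq\delta$ for $x\in F$,
\item[(c)] $\mu(B(x,r)\setminus F)\leq\delta r^n$ for $x\in G$,
\item[(d)] $\mu(B(0,1))\geq(1-\delta)c_n$ and $\mu(B(0,d)\setminus G)\leq\delta$.
\end{itemize}
Then $\mu(F\cap\Gamma)>0$ for some Lipschitz graph $\Gamma$.
\end{mlemma}

To \emph{rescale} at a point $z$ by $\rho>0$ means to apply the map $y\mapsto(y-z)/\rho$ to all sets and measures, and to multiply the measures by $\rho^{-n}$. When $\rho\leq1$ this preserves (a), (b) and (c).

\begin{proof}[\bf Proof of Theorem \ref{teoosc} using Main Lemma \ref{mlem}]
Take $\delta_0=\delta/c_n$ and let $E$ be the set in the theorem, which is Borel. Choose a countable union $\Sigma$ of Lipschitz graphs for which $\mu(E\cap\Sigma)$ is maximal. Then $E\setminus\Sigma$ meets every Lipschitz graph in a $\mu$-null set. It is enough to show that $\mu(E\setminus\Sigma)=0$. Indeed, $\mu$-null subsets of $E$ are $\HH^n$-null because $\Theta^{n,*}_\mu>0$ on $E$, and Lipschitz graphs are $n$-rectifiable \cite[Theorems 6.9 and 15.21]{Mattila-book}.

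Suppose that $\mu(E\setminus\Sigma)>0$. After multiplying $\mu$ by a constant, we may assume that $(1-\delta)c_n<\Theta^{n,*}_\mu<c_n$ on a subset of $E\setminus\Sigma$ of positive measure. There the upper limit of $|R_r\mu-R_s\mu|$ is less than $\delta$. So on a smaller Borel set $F$ of positive measure, the inequalities in (a) and (b) hold for all $r,s$ below some $r_0>0$.

By the Besicovitch density theorem, $\mu(B(x,r)\setminus F)=o(r^n)$ for $\mu$-a.e.\ $x\in F$. After decreasing $r_0$, the inequality in (c) therefore holds for $r\leq r_0$ on a Borel set $G\subset F$ of positive measure. Let $z\in G$ be a $\mu$-density point of $G$. There are arbitrarily small $\rho\leq\delta r_0$ with
$$\mu(B(z,\rho))\geq(1-\delta)c_n\rho^n,\qquad\mu(B(z,d\rho)\setminus G)\leq\delta\rho^n.$$
Rescaling at $z$ by $\rho$ gives (a)--(d). Thus some Lipschitz graph meets $F\subset E\setminus\Sigma$ in positive measure, a contradiction.
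\end{proof}

\section{Flatness when the truncations oscillate little}\label{secflat}

The next lemma is a form of the flatness of symmetric measures, due to Mattila and Preiss \cite{MPr}. For versions without lower density bounds see \cite[Section 8]{Tolsa-pv} and \cite{JM-sla}. As in those papers, the dimension is bounded by computing a trace. Gaussian weights make the computation short.

We write $F_k\to L$ if every point of $L$ is the limit of a sequence $y_k\in F_k$, and every accumulation point of a sequence $y_k\in F_k$ belongs to $L$. In this case, for each ball $B$, the distances from the points of $F_k\cap B$ to $L$, and from the points of $L\cap B$ to $F_k$, tend to $0$ uniformly.

\begin{lemma}\label{lemflat}
Let $(\mu_k,F_k,G_k)$ satisfy {\rm(a)}, {\rm(b)} and {\rm(c)} with constants $\delta_k\to0$, and suppose that $\inf_k\mu_k(G_k\cap B)>0$ for some ball $B$. Then there are an affine $n$-plane $L$ and $0<\theta\leq1$ such that, along a subsequence, $F_k\to L$ and both $\mu_k$ and $\mu_{k|F_k}$ converge weakly to $\theta\,\HH^n_{|L}$.
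\end{lemma}

\begin{proof}
By (a) we may pass to a subsequence such that $\mu_k$ converges weakly to a measure $\nu\neq0$. By (c), $\mu_{k|F_k}$ has the same limit. Hence each point of $\supp\,\nu$ is the limit of a sequence $y_k\in F_k$. Let $Z\supset\supp\,\nu$ be the set of all accumulation points of sequences $y_k\in F_k$. After a translation, $0\in Z$. By (a),
\begin{equation}\label{eqgrowth}
\nu(B(z,r))\leq c_nr^n\qquad\mbox{for $z\in Z$, $r>0$.}
\end{equation}
If $\phi\in C^1_c(0,\infty)$ and $x\in F_k$, then
$$\int\phi(|x-y|)K(x-y)\,d\mu_k(y)=\int_0^\infty\phi'(r)\bigl(R_r\mu_k(x)-R_1\mu_k(x)\bigr)\,dr,$$
which is $O(\delta_k)$ by (b). So $\int\phi(|z-y|)K(z-y)\,d\nu(y)=0$ for $z\in Z$. By \eqref{eqgrowth} and dominated convergence, it follows that
\begin{equation}\label{eqsym}
\int(y-z)\,e^{-|y-z|^2/2t}\,d\nu(y)=0\qquad\mbox{for $z\in Z$, $t>0$.}
\end{equation}

We show first that $Z$ lies in an $n$-plane. Let $N(t)=\int e^{-|y|^2/2t}\,d\nu(y)$ and $\gamma=\frac n2+\frac14$. By \eqref{eqgrowth}, $t^{-\gamma}N(t)\to0$ as $t\to\infty$. Maximizing this function over half-lines $[t_0,\infty)$, we find arbitrarily large $t$ such that
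$$tN'(t)\leq\gamma N(t),\qquad N(2t)\leq2^\gamma N(t).$$
For such $t$, let $\pi_t$ be the image of the probability measure $N(t)^{-1}e^{-|y|^2/2t}\,d\nu(y)$ under $y\mapsto w=y/\sqrt t$. The two inequalities say that
\begin{equation}\label{eqmom}
\int|w|^2\,d\pi_t\leq n+\tfrac12,\qquad\int e^{|w|^2/4}\,d\pi_t\leq2^\gamma,
\end{equation}
and \eqref{eqsym} becomes
$$\sqrt t\int w\,e^{w\cdot z/\sqrt t}\,d\pi_t=z\int e^{w\cdot z/\sqrt t}\,d\pi_t.$$
The case $z=0$ gives $\int w\,d\pi_t=0$. Expanding the exponentials and using the second bound in \eqref{eqmom}, we get for each fixed $z\in Z$
$$\int w\,(w\cdot z)\,d\pi_t=z+O(t^{-1/2}).$$
Let $M$ be an accumulation point of the matrices $\int w\otimes w\,d\pi_t$ as $t\to\infty$. It is positive semidefinite, its trace is at most $n+\frac12$, and $Mz=z$ for all $z\in Z$. The eigenvalue $1$ thus has multiplicity at most $n$, and $Z$ is contained in an $n$-plane $L$.

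By \eqref{eqgrowth} and differentiation of measures, $\nu=f\,\HH^n_{|L}$ with $0\leq f\leq1$. In particular $\HH^n(\supp\,\nu)>0$. The convolution $f*e^{-|\cdot|^2/2}$ is real analytic on $L$, and by \eqref{eqsym} its gradient vanishes on $\supp\,\nu$. So it is constant. As the Fourier transform of the Gaussian has no zeros, $f$ is a constant $\theta\in(0,1]$. Then $\supp\,\nu=Z=L$, which gives $F_k\to L$.
\end{proof}

\section{Construction of the Lipschitz graph}\label{secgraph}

\subsection{The stopping cubes}

Suppose that Main Lemma \ref{mlem} is false. Then there are triples $(\mu_k,F_k,G_k)$ satisfying (a)--(d) with $\delta_k\to0$, such that $\mu_k(F_k\cap\Gamma)=0$ for every Lipschitz graph $\Gamma$. We apply Lemma \ref{lemflat}. By (d), the limit measure gives mass at least $c_n$ to the closed unit ball, so $\theta=1$ and $0\in L$. After a rotation, $L=\R^n\times\{0\}$.

Let $\alpha>0$ be a small constant, to be chosen at the end depending only on $d$, and put
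$$\kappa=\alpha^3,\qquad\ve=\kappa^{n+2}.$$
Implicit constants never depend on $\alpha$. We take $k$ large, depending on $\alpha$, and omit it from the notation. Set
$$U=\{x:\Pi x\in Q_0,\ |x^\bot|<1\},\qquad F_0=\{x\in F:\Pi x\in3Q_0,\ |x^\bot|<1\}.$$
The height $h=\sup_{x\in F_0}|x^\bot|$ tends to $0$ as $k\to\infty$. So for large $k$, using also (d) and the weak convergence,
\begin{equation}\label{eqtop}
h\leq\ve,\qquad\mu(U\setminus G)\leq\delta\leq\ve,\qquad|\mu(U)-1|\leq\kappa,
\end{equation}
\begin{equation}\label{eqedge}
\mu\{x\in U:\Pi x\notin(1-4\kappa)Q_0\}\lesssim\kappa.
\end{equation}

A dyadic subcube $Q$ of $Q_0$ is \emph{steep} if there are $x,y\in F_0$ above $3Q$ with
$$|x^\bot-y^\bot|>\alpha\,\ell(Q).$$
The maximal steep cubes are the \emph{stopping cubes}. They are pairwise disjoint and satisfy $\ell(Q)\leq2h/\alpha\leq\kappa$. In particular $Q_0$ is not steep.

\begin{lemma}\label{lemcone}
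Let $x,y\in F_0$ with $\Pi x\in Q_0$. Suppose that either $\Pi x$ belongs to no stopping cube, or $\Pi x$ belongs to a stopping cube $Q$ and $\Pi y\notin3Q$. Then
$$|x^\bot-y^\bot|\leq2\alpha|\Pi x-\Pi y|.$$
\end{lemma}

\begin{proof}
If $\Pi x\neq\Pi y$, let $P$ be the smallest dyadic cube with $\Pi x\in P$ and $\Pi y\in3P$. Then $\ell(P)\leq2|\Pi x-\Pi y|$, and in either case $P$ is not steep. If $\Pi x=\Pi y$, we are in the first case and use arbitrarily small cubes $P$.
\end{proof}

\subsection{The measure above a good cube}

A stopping cube $Q$ is \emph{good} if
$$Q\subset(1-2\kappa)Q_0\quad\mbox{and}\quad\mu(G\cap U\cap\Pi^{-1}(Q))\geq\kappa|Q|.$$
For a good cube we put $Q'=(1-\kappa)Q$, we let $\mu_Q$ be the restriction of $\mu$ to $F_0\cap\Pi^{-1}(Q')$, and we set $g_Q=\|\mu_Q\|/|Q'|$.

\begin{lemma}\label{lemgood}
If $k$ is large enough, then for every good cube $Q$ there is an affine map $A_Q:\R^n\to\R^{d-n}$ with the following properties.
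\begin{itemize}
\item[(i)] $\alpha/(3\sqrt n)\leq\Lip(A_Q)\leq\alpha$.
\item[(ii)] $|y^\bot-A_Q(\Pi y)|\leq\ve\ell(Q)$ for all $y\in F_0$ above $3Q$, and $\dist(\wt A_Q(p),F_0)<\ve\ell(Q)$ for all $p\in Q$.
\item[(iii)] $g_Q\leq1+n\alpha^2$ and $\mu(F_0\cap\Pi^{-1}(Q\setminus Q'))\leq2n\kappa|Q|$.
\item[(iv)] If $\nu_Q$ is the image of $g_Q\chi_{Q'}\,dp$ under $\wt A_Q$, then for every Lipschitz function $f$ on $\Pi^{-1}(Q')$,
$$\Bigl|\int f\,d(\mu_Q-\nu_Q)\Bigr|\leq\ve\,\ell(Q)^{n+1}\,\Lip(f).$$
\end{itemize}
\end{lemma}

\begin{proof}
Otherwise, for infinitely many $k$ there is a good cube $Q=Q_k$ with no such map. Pick $x\in G\cap U$ above $Q$, and rescale at $(p_Q,x^\bot)$ by $\ell(Q)$. Properties (i)--(iv) are invariant under this change, and from now on we work in the new coordinates. There $Q$ is the cube $Q_0$, and $x^\bot=0$. We record two facts.
\begin{itemize}
\item The original side lengths and heights $h$ tend to $0$. So in any fixed ball, $F$ and $F_0$ coincide for large $k$.
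\item The parent of $Q$ is not steep. So the vertical components of any two points of $F_0$ above $3Q$ differ by at most $2\alpha$. In particular these points satisfy $|y^\bot|\leq2\alpha$.
\end{itemize}
Since $Q$ is good, $\mu(G\cap B(0,d))\geq\kappa$. By Lemma \ref{lemflat}, along a subsequence $F_0\to L$ and $\mu_{|F_0}$ converges weakly to $\theta\,\HH^n_{|L}$, for some $n$-plane $L$ and some $0<\theta\leq1$.

The plane $L$ has a point above $\overline Q$, and its vertical oscillation above the interior of $3Q$ is at most $2\alpha$. Hence $L$ is the graph of an affine map $a$ with $\Lip(a)\leq\alpha$. As $Q$ is steep, $L$ also has two points above $\overline{3Q}$ whose vertical components differ by at least $\alpha$. Hence $3\sqrt n\,\Lip(a)\geq\alpha$. With $A_Q=a$, this proves (i), and (ii) holds for large $k$ because $F_0\to L$.

The measure $\theta\,\HH^n_{|L}$ is the image of $\theta J\,dp$ under $\wt a$, where $J\leq(1+\alpha^2)^{n/2}$ is the constant Jacobian. It does not charge the sets above $\partial Q$ and $\partial Q'$. Therefore
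$$g_Q\to\theta J,\qquad\mu(F_0\cap\Pi^{-1}(Q\setminus Q'))\to\theta J\,|Q\setminus Q'|,$$
and (iii) holds for large $k$. Moreover, $\mu_Q$ and $\nu_Q$ have equal masses, are supported in a fixed compact set, and have the same weak limit. By the Arzel\`a--Ascoli theorem, (iv) holds for large $k$ too. This contradicts the choice of $Q_k$.
\end{proof}

\subsection{The size of the discarded part}

We now fix a large $k$. From here on, all sums and unions run over the good cubes. Define
$$\mu'=\mu_{|U}-\sum_Q\mu_Q,\qquad g=\sum_Qg_Q\chi_{Q'}.$$

\begin{lemma}\label{lemmass}
The measure $\mu'$ is positive, and
$$\|\mu'\|\lesssim\kappa,\qquad\Bigl|Q_0\setminus\bigcup_QQ'\Bigr|\lesssim\alpha^2,\qquad\|g-\chi_{Q_0}\|_2\lesssim\alpha.$$
\end{lemma}

\begin{proof}
The measure $\mu'$ is the restriction of $\mu$ to a subset of $U$. By \eqref{eqtop} it suffices to estimate its mass on $G\cap U\subset F_0$, where there are four kinds of points to consider.
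\begin{itemize}
\item The points above no stopping cube lie on a Lipschitz graph, by Lemma \ref{lemcone}. So they have measure zero.
\item The points above stopping cubes not contained in $(1-2\kappa)Q_0$ have measure $\lesssim\kappa$, by \eqref{eqedge} and the bound $\ell(Q)\leq\kappa$.
\item The points above the other stopping cubes that are not good have measure at most $\kappa$, because these cubes are disjoint.
\item The points above $Q\setminus Q'$, with $Q$ good, have total measure at most $2n\kappa$ by (iii).
\end{itemize}
Thus $\|\mu'\|\lesssim\kappa$, and $\int g\,dp=\mu(U)-\|\mu'\|\geq1-C\kappa$. Since $0\leq g\leq1+n\alpha^2$,
$$\int_{Q_0}|g-1|\,dp\leq n\alpha^2+\int_{Q_0}(1+n\alpha^2-g)\,dp\lesssim\alpha^2.$$
The last two assertions follow, as $g$ is bounded and vanishes outside $\bigcup_QQ'$.
\end{proof}

\subsection{The graph}

\begin{lemma}\label{lemgraph}
There is a function $A:\R^n\to\R^{d-n}$ which vanishes outside $Q_0$, equals $A_Q$ on $Q'$ for every good cube $Q$, and satisfies
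$$\Lip(A)\lesssim\alpha,\qquad\|A\|_\infty\lesssim\ve,\qquad\|\nabla A\|_2\gtrsim\alpha.$$
\end{lemma}

\begin{proof}
Let $Q$ be good and $p\in Q'$. We claim that
\begin{equation}\label{eqglue}
|y^\bot-A_Q(p)|\lesssim\alpha|\Pi y-p|+\ve\ell(Q)\qquad\mbox{for all $y\in F_0$.}
\end{equation}
For $y$ above $3Q$ this follows from (i) and (ii). For any other $y$ we have $|\Pi y-p|\geq\ell(Q)$. We then take $x\in F_0$ above $Q$, and combine \eqref{eqglue} for $x$ with Lemma \ref{lemcone}.

Let $P\neq Q$ be another good cube and $q\in P'$. Then $|p-q|\geq\kappa(\ell(P)+\ell(Q))/2$. By (ii) there is $y\in F_0$ within $\ve\ell(P)$ of $\wt A_P(q)$, and \eqref{eqglue} gives
$$|A_P(q)-A_Q(p)|\lesssim\alpha|p-q|+\ve(\ell(P)+\ell(Q))\lesssim\alpha|p-q|.$$
Also, $|A_Q(p)|\leq2\ve\leq\alpha\kappa$ by (ii) and \eqref{eqtop}, while $\dist(p,\partial Q_0)\geq\kappa$. So the function equal to $A_Q$ on each $Q'$ and to $0$ outside $Q_0$ is $C\alpha$-Lipschitz. Extend each of its components to $\R^n$ with the same Lipschitz constant, and truncate it at $\pm2\ve$. The lower bound for $\|\nabla A\|_2$ follows from (i), since $|\bigcup_QQ'|\geq1/2$ by Lemma \ref{lemmass}.
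\end{proof}

\section{The end of the proof of Main Lemma \ref{mlem}}\label{secend}

\subsection{The comparison with the flat pieces}

Let $T$ be the operator \eqref{eqT} associated with $A$. The measure $\nu=\sum_Q\nu_Q$ is the image of $g\,dp$ under $\wt A$. Put
$$\Omega=\bigcup_Q(1-2\kappa)Q,\qquad\Phi(p)=\sum_Q\frac{\ell(Q)^{n+1}}{(\ell(Q)+|p-p_Q|)^{n+1}}.$$
Then $|Q_0\setminus\Omega|\lesssim\alpha^2$ by Lemma \ref{lemmass}, and $\|\Phi\|_1\lesssim\sum_Q|Q|\leq1$.

\begin{lemma}\label{lemcomp}
For a.e.\ $p\in\Omega$,
$$|Tg(p)|\lesssim\kappa+\kappa\,\Phi(p)+R_*\mu'(\wt A(p)).$$
\end{lemma}

\begin{proof}
Let $p\in(1-2\kappa)Q$ with $Q$ good, and set
$$z=\wt A(p),\qquad t=\kappa/2,\qquad s=t\,\ell(Q),\qquad\sigma=\mu_{|U}.$$
On the ball $\{q:|p-q|<s\}\subset Q'$, the function $A$ is affine and $g$ is constant. By oddness, this ball contributes nothing to $\wt R_s\nu(z)$, nor to the truncated integrals in \eqref{eqT}. Outside it, $K_s(z-\wt A(q))=K(z-\wt A(q))$. So for a.e.\ such $p$,
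\begin{equation}\label{eqsplit}
Tg(p)=\wt R^\bot_s\nu(z)=\wt R^\bot_s\sigma(z)-\wt R^\bot_s\mu'(z)-\sum_P\wt R^\bot_s(\mu_P-\nu_P)(z).
\end{equation}
By \eqref{eqavg}, the term with $\mu'$ is at most $R_*\mu'(z)$ in absolute value.

To estimate the first term on the right, use (ii) to pick $x\in F_0$ with $|x-z|\leq\ve\ell(Q)$. The kernel $K_s-K_t$ vanishes outside $B(0,t)$, and $B(x,t)\subset U$ because $Q\subset(1-2\kappa)Q_0$. Thus (b) and \eqref{eqavg} give
$$|\wt R_s\sigma(x)-\wt R_t\sigma(x)|=|\wt R_s\mu(x)-\wt R_t\mu(x)|\leq\delta\leq\kappa.$$
By \eqref{eqtop},
$$|\wt R^\bot_t\sigma(x)|\leq t^{-n-1}\int_U|x^\bot-y^\bot|\,d\mu(y)\lesssim\kappa^{-n-1}\ve=\kappa.$$
Since $|x-z|\leq s/2$, it follows from \eqref{eqgrad} and (a) that
$$|\wt R_s\sigma(z)-\wt R_s\sigma(x)|\lesssim\ve\ell(Q)\int_U\frac{d\mu(y)}{\max(|x-y|,s)^{n+1}}\lesssim\frac{\ve\ell(Q)}{s}\lesssim\kappa.$$
Altogether, $|\wt R^\bot_s\sigma(z)|\lesssim\kappa$.

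It remains to estimate the sum in \eqref{eqsplit}. For every good cube $P$,
$$\max(\dist(p,P'),s)\gtrsim\kappa\,(\ell(P)+|p-p_P|).$$
For $P=Q$ this is due to the choice of $s$, and for $P\neq Q$ to the inequality $\dist(p,P')\geq\kappa\ell(P)/2$. By \eqref{eqgrad}, the Lipschitz constant of $K_s(z-\cdot)$ on the convex set $\Pi^{-1}(P')$ is therefore $\lesssim\kappa^{-n-1}(\ell(P)+|p-p_P|)^{-n-1}$. Now (iv) yields
$$\sum_P|\wt R_s(\mu_P-\nu_P)(z)|\lesssim\ve\kappa^{-n-1}\Phi(p)=\kappa\,\Phi(p),$$
and the lemma follows.
\end{proof}

\subsection{The contradiction}

Let
$$H=\{p\in\Omega:\ \Phi(p)\leq\alpha^{-1}\mbox{ and }R_*\mu'(\wt A(p))\leq\alpha^2\}.$$
By Chebyshev's inequality, Theorem B and Lemma \ref{lemmass},
$$|Q_0\setminus H|\lesssim\alpha^2+\alpha+\alpha^{-2}\|\mu'\|\lesssim\alpha.$$
By Lemma \ref{lemcomp}, $|Tg|\lesssim\alpha^2$ a.e.\ on $H$. We apply Lemma \ref{lemlow} with $\lambda=C\alpha$. Using Lemmas \ref{lemmass} and \ref{lemgraph}, and $\ve\leq\alpha^9$, we obtain
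$$\alpha\lesssim\|\nabla A\|_2\lesssim\alpha^2+\alpha\,(\alpha+\alpha^2+\alpha^{1/4})+\alpha^{3/4}\ve^{1/4}\lesssim\alpha^{5/4}.$$
The implicit constants depend only on $d$, so this is false for $\alpha$ small enough. This proves Main Lemma \ref{mlem}, and with it Theorems \ref{teoosc}, \ref{teomeas} and \ref{teoset}. \qed

\end{document}
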